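\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\RGamma}{\mathbb{R}\Gamma}
\newcommand{\sHom}{\mathcal{H}\!\operatorname{om}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HT}{HT}
\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\Tot}{Tot}
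\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tw}{Tw}
\newcommand{\HOm}{\mathrm{H}\Omega}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\Br}{\mathsf{Br}}

\begin{document}

\title{The Hochschild Calculus of Global Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Landau--Ginzburg model $(X,W)$ with $X$ smooth, Lin and Pomerleano computed the Hochschild cohomology of the matrix factorization category as a vector space. We determine its algebraic structure. After correction by the square root of the $\widehat A$-class, their isomorphism preserves the cup product and the Gerstenhaber bracket, and it extends to an isomorphism of the whole Hochschild calculus. The correction is trivial when the critical locus has dimension at most one, and it is needed in dimension two. We also identify the Hochschild cochain complex as a homotopy Gerstenhaber algebra. Finally, we extend the additive formula to coherent matrix factorizations on schemes with arbitrary singularities.
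\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homological mirror symmetry often predicts that a Fukaya category is equivalent to the category of matrix factorizations of a \emph{Landau--Ginzburg model} $(X,W)$, consisting of a variety and a regular function on it. Quantum cohomology should then be the Hochschild cohomology of that category. The content of this prediction lies mostly in the product, so one needs to know Hochschild cohomology as a ring. Deformation theory needs the Lie structure as well, and needs it on cochains.

A \emph{matrix factorization} of $W$ is a $\ZZ/2\ZZ$-graded vector bundle $P$ with an odd endomorphism $d_P$ whose square is $W\cdot\id_P$. These objects form a dg category $\MF(X,W)$ with morphism complexes $\RGamma(X,\sHom(P,P'))$. Let $X$ be smooth, and let $W$ be flat with no critical value other than $0$. The main theorem of Lin and Pomerleano \cite[Theorem 3.1]{LP}, obtained independently by Preygel \cite{Pre}, is an isomorphism of vector spaces
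\begin{equation}\label{eq:LP}
\HH^\bullet(\MF(X,W))\cong \HT(X,W):=\mathbb{H}^\bullet\bigl(X,(\Lambda^\bullet T_X,[W,-])\bigr).
\end{equation}
The companion statement identifies Hochschild homology with
\[\HOm(X,W):=\mathbb{H}^\bullet\bigl(X,(\Omega^\bullet_X,dW\wedge)\bigr).\]

For homology, much more is now known. Efimov \cite{Ef} and Chung, Kim and Kim \cite{CKK} treated the cyclic structure, and Kim \cite{Kim} computed the canonical pairing. The products on cohomology have been studied for affine $X$, by Dyckerhoff \cite{Dyc} and, with a finite symmetry group, by Shklyarov \cite{Shk}. Tu \cite{Tu} applied formality theorems to isolated singularities, and Antweiler \cite{Ant} treats the continuous Hochschild cohomology of curved algebras of smooth functions and Dolbeault forms. For non-affine $X$ and \emph{no} potential, the multiplicative structure is described by theorems of Kontsevich \cite{Kon}, Calaque and Van den Bergh \cite{CV}, Calaque, Rossi and Van den Bergh \cite{CRV}, and Dolgushev, Tamarkin and Tsygan \cite{DTT}. A version for dg manifolds appears in \cite{LSX}. It is natural to expect counterparts of these theorems for $\MF(X,W)$, but we know of no proof in the literature. In this paper we prove them, with no properness or Calabi--Yau hypothesis.

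In section 2 we compare the Hochschild complexes of $\MF(X,W)$ with sheaves of polydifferential cochains and completed chains, by maps that strictly preserve all operations. The device of adjoining $\OO_X$ to the category as a curved object comes from the affine arguments of Segal \cite{Seg} and Polishchuk and Positselski \cite{PP}.

In section 3 we show that \eqref{eq:LP} becomes an isomorphism of Gerstenhaber algebras after contraction with $\widehat A(X)^{1/2}$. The same class corrects the isomorphism on homology, so that cap products, Lie derivatives and the Connes operator all correspond. We follow the globalization method of \cite{Ye2,CV,CRV}. The new point is that every graph containing a vertex labelled by $W$ has weight zero, so the potential contributes no further correction. We also show that \eqref{eq:LP} itself is multiplicative when the critical locus has dimension at most one, and that this bound is optimal.

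In section 4 we lift \eqref{eq:LP} to an equivalence of homotopy Gerstenhaber algebras, using the operadic twisting of Dolgushev and Willwacher \cite{DW}.

In section 5 we remove the smoothness hypothesis from \eqref{eq:LP}. The category is then that of coherent matrix factorizations, and polyvector fields are defined through the cotangent complex. The proof combines a theorem of Efimov and Positselski \cite{EP} with the Hodge decomposition of Hochschild chains. Kundu and Sreedhar \cite{KS} have recently studied this question for quasi-smooth derived Deligne--Mumford stacks. We treat only schemes, but impose no condition on the singularities. Our result in the singular case is additive only.

We work over $\CC$, and dg categories are $\ZZ/2\ZZ$-graded. Until section 5, $X$ is a smooth separated variety of dimension $n$, and $W:X\to\mathbb{A}^1$ is flat with no nonzero critical value. Signs in contractions, brackets and Hochschild--Kostant--Rosenberg maps are those of \cite{CV,CRV}. The differential written $dW\wedge$ is the Lie derivative $L_W$, which fixes its sign.

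\section{Polydifferential cochains and matrix factorizations}

Put $\widetilde W=\pi_1^*W-\pi_2^*W$ on $X\times X$. A \emph{curved sheaf} on $X\times X$ is a $\ZZ/2\ZZ$-graded quasi-coherent sheaf $K$ with an odd endomorphism of square $\widetilde W$. We write $K^\#$ for the underlying graded sheaf, and $\Delta$ for the structure sheaf of the diagonal, regarded as a curved sheaf. The \emph{absolute derived category} is the quotient of the homotopy category by the thick subcategory generated by totalizations of short exact sequences.

\begin{thm}[{\cite[\S2 and the proof of Theorem 3.4]{LP}}]\label{thm:gen}
There is a matrix factorization $P$ that generates $\MF(X,W)$ under shifts, cones and summands. The object $G=P\boxtimes P^\vee$ is a compact generator of the absolute derived category of curved sheaves on $X\times X$. It also generates, under shifts, cones and summands, the absolute derived category of coherent curved sheaves.
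\end{thm}

For a $\ZZ$-graded space $V$, let $\Tot V\subset\prod_iV^i$ consist of the sequences that vanish for $i\gg0$. This is the direct sum if $V$ is bounded below, and the product if $V$ is bounded above.

\begin{lem}\label{lem:tot}
Let $V$ and $V'$ carry differentials of the form $D_1+D_0+D_{-1}$, where $D_j$ has degree $j$. Let $f:V\to V'$ have degree zero and commute with each $D_j$. If $f$ is a quasi-isomorphism for $D_1$, then $\Tot V\to\Tot V'$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The cone of $f$ is acyclic for $D_1$. The top component of a total cocycle in the cone is a $D_1$-cocycle, so it equals $D_1v$ for some $v$. Subtracting the total coboundary of $v$ lowers the top degree. The successive elements $v$ have decreasing degrees, so their sum is a primitive in $\Tot$.
\end{proof}

We need a model for $\RGamma$ that respects algebraic structures. Fix a finite cover of $X$ by affine open sets $U_i$ with \'etale coordinates. For a nonempty set $I$ of indices, put
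\[U_I=\bigcap_{i\in I}U_i,\qquad \Sigma^I=\Spec\CC[t_i:i\in I]\big/\bigl(\textstyle\sum t_i-1\bigr).\]

\begin{defn}
The \emph{Thom--Whitney complex} $\R F$ of a complex of sheaves $F$ consists of the families $a_I\in\Omega^\bullet(\Sigma^I)\otimes F(U_I)$ such that $a_I|_{\Sigma^J}=a_J|_{U_I}$ for all $J\subset I$. When $F$ is given as a product or a completion, the tensor product is completed accordingly.
\end{defn}

Integration over simplices is a natural homotopy equivalence from $\R F$ to the alternating \v{C}ech complex \cite{NA}. So $\R$ preserves maps that are quasi-isomorphisms over every $U_I$, and it computes $\RGamma$ for complexes with quasi-coherent terms. It is lax symmetric monoidal, so it carries algebras over an operad to algebras over the same operad.

We use the complexes $\R\sHom(-,-)$ as morphisms in $\MF(X,W)$, and we set $A=\R\sHom(P,P)$. By Morita invariance \cite{Kel}, the Hochschild complexes of $\MF(X,W)$, with their operations, may be replaced by the complexes $C^\bullet(A)$ and $C_\bullet(A)$.

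\begin{defn}
Let $\cQ$ be the sheaf of curved categories with two objects, $P$ and $\OO=\OO_X$, where $d_\OO=0$. Its morphism sheaves are $\sHom(E,F)$. Its structure cochain is $\mu=\mu_2+\mu_1+\mu_0$, where $\mu_2$ is composition, $\mu_1$ is the commutator with $d$, and $\mu_0(E)=W-d_E^2$. Thus $\mu_0(P)=0$ and $\mu_0(\OO)=W$.
\end{defn}

A curved sheaf $K$ on $X\times X$ gives a curved $\cQ$-bimodule
\[K(E,F)=\sHom(E\boxtimes F^\vee,K).\]
For $K=\Delta$ this is $\cQ$ itself. We attach two complexes of sheaves on $X$ to $K$.

Suppose that $K$ is set-theoretically supported on the diagonal. Let $\cD^q(\cQ,K)$ be the sheaf of Hochschild $q$-cochains of $\cQ$ with values in this bimodule that are polydifferential operators. Put $\cD(\cQ,K)=\bigoplus_q\cD^q(\cQ,K)$.

Suppose instead that $K$ is coherent. The Hochschild $q$-chains with coefficients in the bimodule form a coherent sheaf on $X^{q+2}$. Let $\cC_q(\cQ,K)$ be its completion along the small diagonal, and put $\cC(\cQ,K)=\prod_q\cC_q(\cQ,K)$.

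Place $\cD^q$ in degree $q$ and $\cC_q$ in degree $-q$. Both complexes are then of the kind considered in Lemma~\ref{lem:tot}. Here $D_1$ is the ordinary Hochschild differential, $D_0$ comes from the internal differentials, and $D_{-1}$ inserts $\mu_0$. We write $\cD(\OO,K)$ and $\cC(\OO,K)$ when only the object $\OO$ is used, and we omit $K$ when it equals $\Delta$. In particular, $\cD(\OO)$ is the sheaf of polydifferential operators on $X$, with $[W,-]$ added to its differential.

\begin{lem}\label{lem:local}
Take sections over $U=U_I$. The functors $\cD^q(\cQ,-)$ and $\cC_q(\cQ,-)$ are exact. The maps
\[\cD(\cQ,K)\to\cD(\OO,K),\qquad \cC(\OO,K)\to\cC(\cQ,K)\]
are quasi-isomorphisms for $D_1$. The $D_1$-cohomologies are $\Ext^\bullet_{U\times U}(\Delta,K^\#)$ and $\Tor_\bullet^{U\times U}(\Delta,K^\#)$ respectively.
\end{lem}

\begin{proof}
Exactness holds for cochains because jet bundles are locally free. It holds for chains because completion is exact on finitely generated modules.

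Over $U$ write $\id_P=\sum x_a\xi_a$, with homogeneous maps $x_a:\OO\to P$ and $\xi_a:P\to\OO$. The usual proof of Morita invariance \cite[\S1.2 and \S1.5]{Lod} produces homotopy inverses and homotopies by inserting the $x_a,\xi_a$ and multiplying by them. These formulas preserve polydifferential cochains and are continuous on chains. So the two maps are quasi-isomorphisms for $D_1$.

Now include $\cD(\OO,K)$ in the complex of all Hochschild cochains of $\OO(U)$, which computes $\Ext$. If $K^\#$ is killed by the ideal of the diagonal, the inclusion is a quasi-isomorphism by the Hochschild--Kostant--Rosenberg theorem. The general case follows from the five lemma and passage to filtered colimits. Finally, $\cC(\OO,K)$ is the tensor product of $K$ with the completed bar complex, which is a flat resolution of $\Delta$ \cite{Ye1}.
\end{proof}

Insertion of cochains and the cup product make $\cD(\cQ)$ a sheaf of brace algebras. It acts on $\cC(\cQ)$ by cap products and Lie derivatives. There are natural maps
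\begin{equation}\label{eq:zigzag}
C^\bullet(A)\longleftarrow\R\cD(\cQ)\longrightarrow\R\cD(\OO),\qquad
C_\bullet(A)\longrightarrow\R\cC(\cQ)\longleftarrow\R\cC(\OO).
\end{equation}
The first map restricts a cochain to the object $P$ and evaluates it multilinearly over $\Omega^\bullet(\Sigma^I)$. The third multiplies together the coefficients in $\Omega^\bullet(\Sigma^I)$.

\begin{prop}\label{prop:compare}
All four maps in \eqref{eq:zigzag} are quasi-isomorphisms. The first two are maps of brace algebras. The last two commute with cap products and Lie derivatives by elements of $\R\cD(\cQ)$.
\end{prop}

\begin{proof}
The compatibilities hold because the operations are given by the same insertion formulas on each complex. The second and fourth maps are quasi-isomorphisms by Lemmas \ref{lem:tot} and \ref{lem:local}.

For any curved sheaf $K$, let $M_K$ be the Thom--Whitney complex of $\sHom(G,K)$ formed with the open sets $U_I\times U_{I'}$ and the products $\Sigma^I\times\Sigma^{I'}$. It is an $A$-bimodule, and it computes morphisms from $G$ to $K$ in the absolute derived category. The functor $M$ commutes with direct sums, and $M_G$ is the free bimodule $A\otimes A$. By Theorem~\ref{thm:gen}, $M$ is an equivalence onto the derived category of $A$-bimodules.

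If $K$ is supported on the diagonal, restriction to the diagonals gives a natural map of bimodules $M_K\to\R K(P,P)$. It is a quasi-isomorphism, since both sides compute the same sheaf cohomology. In particular $M_\Delta\simeq A$.

\emph{Cochains.} Take a finite right resolution of $\Delta$ by curved sheaves with injective components, as in \cite[\S2]{LP}, and let $N$ be its totalization. Injective hulls preserve supports, so we may take all terms supported on the diagonal. Consider the commutative diagram
\[
\begin{array}{ccccc}
&&\R\cD(\cQ)&\longrightarrow&C^\bullet(A,A)\\
&&\downarrow&&\downarrow\\
\Hom(\Delta,N)&\overset{\epsilon}{\longrightarrow}&\R\cD(\cQ,N)&\longrightarrow&C^\bullet(A,\R N(P,P)),
\end{array}
\]
where $\epsilon(f)$ is the image of the unit $0$-cochain under $f$. The vertical maps are quasi-isomorphisms by exactness in the coefficients.

Since $N^\#$ is injective, Lemma~\ref{lem:local} shows that $\sHom(\Delta,N)\to\cD(\cQ,N)$ is a quasi-isomorphism for $D_1$ over each $U_I$. The sheaf $\sHom(\Delta,N)$ is flasque. Hence $\epsilon$ is a quasi-isomorphism by Lemma~\ref{lem:tot}.

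The composite of the bottom row sends $f$ to the bimodule map that it induces. On cohomology this is the action of the equivalence $M$ on morphisms, so it is bijective. It follows that the top row is a quasi-isomorphism.

\emph{Chains.} For coherent $K$, restriction to the diagonal simplices followed by completion gives a natural map
\[C_\bullet(A,M_K)\to\R\cC(\cQ,K).\]
Both sides are exact in $K$. So the $K$ for which this map is a quasi-isomorphism form a thick subcategory of the absolute derived category of coherent curved sheaves.

For $K=G$, taking the supertrace of the length zero component gives a chain map $\R\cC(\cQ,G)\to\R(G|_\Delta)=A$. It is a quasi-isomorphism by Lemmas \ref{lem:tot} and \ref{lem:local}, because $G$ is locally free. The composite $C_\bullet(A,A\otimes A)\to A$ is the augmentation of the bar resolution. Thus our thick subcategory contains $G$, and by Theorem~\ref{thm:gen} it contains $\Delta$.
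\end{proof}

The Hochschild--Kostant--Rosenberg maps $\Lambda^\bullet T_X\to\cD(\OO)$ and $\cC(\OO)\to\Omega^\bullet_X$ are quasi-isomorphisms for $D_1$ \cite{Ye1}. They intertwine the insertion of $W$ with $[W,-]$ and $dW\wedge$ respectively \cite{CT,LP}. Combining them with Lemma~\ref{lem:tot} and Proposition~\ref{prop:compare}, we obtain isomorphisms of vector spaces
\[\HKR:\HT(X,W)\to\HH^\bullet(\MF(X,W)),\qquad \HKR:\HH_\bullet(\MF(X,W))\to\HOm(X,W).\]
By the diagram in the proof above, the first is the isomorphism \eqref{eq:LP}.

\section{Products, brackets and the $\widehat A$-class}

Let $\At$ be the Atiyah class of $T_X$, and put
\[j(x)=\det\Bigl(\frac{x}{e^{x/2}-e^{-x/2}}\Bigr)^{1/2},\qquad j_X=j(\At)\in\bigoplus_kH^{2k}(X,\Omega^{2k}_X).\]
Thus $j_X=\widehat A(X)^{1/2}$. Up to sign, $[W,-]$ is contraction with $dW$, so it supercommutes with contraction by forms. Hence $\bigoplus H^q(X,\Omega^p_X)$ acts on $\HT(X,W)$ by contraction. It also acts on $\HOm(X,W)$ by multiplication. Here is our main result.

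\begin{thm}\label{thm:main}
Define
\begin{align*}
I^\bullet&=\HKR\circ\,\iota_{j_X}:\HT(X,W)\longrightarrow\HH^\bullet(\MF(X,W)),\\
I_\bullet&=(j_X\wedge)\circ\HKR:\HH_\bullet(\MF(X,W))\longrightarrow\HOm(X,W).
\end{align*}
Then $I^\bullet$ is an isomorphism of Gerstenhaber algebras: it takes the wedge product to the cup product, and the Schouten--Nijenhuis bracket to the Gerstenhaber bracket. The map $I_\bullet$ is an isomorphism, and
\[I_\bullet(I^\bullet(\alpha)\cap c)=\iota_\alpha I_\bullet(c),\qquad I_\bullet(L_{I^\bullet(\alpha)}c)=L_\alpha I_\bullet(c),\qquad I_\bullet(Bc)=dI_\bullet(c).\]
Here $B$ is the Connes operator and $d$ is induced by the de Rham differential.
\end{thm}

We first state the local results that we use. Let $\widehat T$, $\widehat\Omega$, $\widehat\cD$ and $\widehat\cC$ denote the polyvector fields, forms, polydifferential cochains and completed chains of $\CC[[y_1,\dots,y_n]]$. Kontsevich's $L_\infty$-morphism $\widehat T\to\widehat\cD$ has components $U_k$ for $k\geq1$. Shoikhet's morphism of $L_\infty$-modules $\widehat\cC\to\widehat\Omega$ has components $S_k$ for $k\geq0$. Both $U_1$ and $S_0$ equal $\HKR$.

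These maps are sums over directed graphs without loops. A $p$-vector field labels an interior vertex with $p$ outgoing edges, and each edge differentiates the label of its target. For $U_k$, the arguments of the resulting cochain label boundary vertices. For $S_k$, the entries of the chain label boundary vertices, and there is also a central vertex, with one outgoing edge for each degree of the resulting form. The weight of a graph is the integral, over a configuration space, of a product of $1$-forms, one for each edge.

\begin{thm}[\cite{Kon,Dol,MT,CR,CV,CRV}]\label{thm:local}
Let $\mathfrak m$ be a commutative dg algebra, and let $\gamma$ be a pronilpotent Maurer--Cartan element of $\mathfrak m\widehat\otimes\widehat T$. Put
\begin{gather*}
U(\gamma)=\sum_{k\geq1}\frac{U_k(\gamma,\dots,\gamma)}{k!},\\
U_\gamma(\alpha)=\sum_{k\geq0}\frac{U_{k+1}(\gamma,\dots,\gamma,\alpha)}{k!},\qquad
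S_\gamma(c)=\sum_{k\geq0}\frac{S_k(\gamma,\dots,\gamma;c)}{k!}.
\end{gather*}
\begin{enumerate}
\item The maps $U_\gamma$ and $S_\gamma$ are chain maps for the differentials twisted by $\gamma$ and $U(\gamma)$. Up to homotopy, they preserve brackets, Lie derivatives, and the cup and cap products twisted by $U(\gamma)$. The homotopies are also sums over graphs, and all these operations are $GL_n$-equivariant.
\item The map $U_2$ vanishes on pairs of vector fields. In $U_\gamma$, in $S_\gamma$ and in the homotopies, a graph has weight zero if some vertex labelled by $\gamma$ has exactly one outgoing edge and at most one incoming edge. In particular, the multilinear terms of these operations vanish when a linear vector field occupies one of the slots for $\gamma$.
\item Suppose that $\gamma=\omega=\sum\omega^a\partial_a$ is a vector field with coefficients in $\mathfrak m^1$. Let $\Xi$ be the matrix with entries $\sum_c\partial_b\partial_c\omega^a\,dy_c$. Then
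\[U_\omega=\HKR\circ\,\iota_{j(\Xi)},\qquad S_\omega=(j(\Xi)\wedge)\circ\HKR.\]
\end{enumerate}
\end{thm}

The product homotopies for an arbitrary $\gamma$ are constructed in \cite{CR}. Part (2) is Kontsevich's vanishing lemma for bivalent vertices, together with its extension to chains in \cite{Dol}. Part (3) is proved in \cite{CV,CRV}.

We apply this theorem with $\mathfrak m$ replaced by $\mathfrak m[[u]]$, where $u$ has degree two, and with
\[\gamma=\omega+u\widehat W.\]
Here $\omega$ is as in (3), and $\widehat W$ is a function with coefficients in $\mathfrak m^0$ that satisfies $d\widehat W+\omega(\widehat W)=0$.

\begin{lem}\label{lem:graphs}
We have $U(\gamma)=\gamma$, $U_\gamma=U_\omega$ and $S_\gamma=S_\omega$.
\end{lem}

\begin{proof}
The term of $U(\gamma)$ with $k$ copies of $\omega$ and $m$ copies of $\widehat W$ is a cochain of arity $2-k-2m$. If $k+m\geq2$, this arity is negative unless $(k,m)=(2,0)$. The term with $(k,m)=(2,0)$ vanishes by Theorem~\ref{thm:local}(2). This proves the first assertion.

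Suppose that a graph of nonzero weight occurs in $U_\gamma(\alpha)$ or $S_\gamma(c)$. Let it have $k$ vertices labelled $\omega$ and $m\geq1$ vertices labelled $\widehat W$. We use the symmetries of the configuration space to fix one interior vertex, which we call the \emph{root}. For $U_\gamma$ the root is the vertex labelled $\alpha$. For $S_\gamma$ it is the central vertex, and the boundary vertex carrying the zeroth entry of $c$ is fixed too.

Let $r$ be the number of boundary vertices that remain free. The configuration space has dimension $2k+2m+r$, so this is the number of edges. We now count edges by their targets.
\begin{itemize}
\item An $\omega$-vertex receives at least two edges, by Theorem~\ref{thm:local}(2).
\item A $\widehat W$-vertex moves in two dimensions and has no outgoing edges. It receives at least two edges, since otherwise the integrand is zero.
\item For the same reason, a free boundary vertex receives at least one edge.
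\end{itemize}
These lower bounds add up to $2k+2m+r$. So they are all equalities, and the root receives no edge.

Choose a $\widehat W$-vertex $w$. Consider $w$ together with all $\omega$-vertices from which there is a directed path to $w$. Such a path avoids the root, and it is unique because an $\omega$-vertex has only one outgoing edge. Among these vertices choose $v$ whose path to $w$ is longest. Neither of the two edges into $v$ can start at an $\omega$-vertex. So both start at the root. They contribute the same $1$-form, and the integrand vanishes. This contradiction shows that only graphs with $m=0$ contribute.
\end{proof}

To globalize, we use the mixed resolutions of Yekutieli \cite{Ye2} in the following form. Let $\mathcal J$ be the sheaf of infinite jets of functions on $X$, and let $\mathcal I$ be its augmentation ideal. The coordinates $z$ on $U_i$ give an $\OO_X$-linear splitting $s_i$ of $\mathcal I\to\Omega^1_X$, defined by $dz\mapsto1\otimes z-z\otimes1$. Over $Y_I=U_I\times\Sigma^I$, the splitting $\sum t_is_i$ identifies the pullback of $\mathcal J$ with the completed symmetric algebra of $\Omega^1_X$. These identifications are compatible with restriction to faces.

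Choose a frame of $\Omega^1_X$ on $U_I$. The jet algebra becomes $\OO(Y_I)[[y_1,\dots,y_n]]$, and its canonical flat connection becomes $d+\omega$. Here $\omega$ is a Maurer--Cartan element as in Theorem~\ref{thm:local}(3), with $\mathfrak m=\Omega^\bullet(Y_I)$. A change of frame conjugates $\omega$ and adds a linear vector field to it. The Taylor expansion $\widehat W$ of $W$ is a flat section.

Let $F$ be one of $\Lambda^pT_X$, $\Omega^p_X$, $\cD^q(\OO)$ and $\cC_q(\OO)$, and let $\widehat F$ be its formal counterpart. The complexes
\[\bigl(\Omega^\bullet(Y_I)\widehat\otimes\widehat F,\ d+L_\omega\bigr)\]
do not depend on the frames. In the case of $\cD^q(\OO)$ we require the operators to have bounded order. Let $\R^\natural F$ be the complex of families of elements that are compatible with restriction to faces. We extend $\R^\natural$ to the total complexes by taking sums over arities and products over chain lengths, with $\widehat W$ in place of $W$. Taylor expansion defines maps
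\[\tau:\R F\to\R^\natural F.\]
They commute with $\HKR$ and with all products, brackets, contractions and Lie derivatives.

\begin{lem}\label{lem:taylor}
The maps $\tau$ are quasi-isomorphisms, both for the individual sheaves $F$ and for the four total complexes twisted by $W$.
\end{lem}

\begin{proof}
For a vector bundle $F$, the Spencer complex
\[0\to F\to J^kF\to\Omega^1_X\otimes J^{k-1}F\to\cdots\to\Omega_X^n\otimes J^{k-n}F\to0\]
is exact on affine open sets. Undoing the identifications above gives
\[\R^\natural F=\varprojlim_k\R(\Omega_X^\bullet\otimes J^{k-\bullet}F),\]
with surjective transition maps. This proves the claim for vector bundles. The sheaf $\cD^q(\OO)$ is a union of vector bundles, and $\cC_q(\OO)$ is the limit of a surjective tower of them, so the claim holds for these as well.

The form degree on the $Y_I$ is bounded. Therefore $\tau$ remains a quasi-isomorphism when we add the ordinary Hochschild differentials. The terms involving $W$ have total degree $-1$, and Lemma~\ref{lem:tot} accounts for them.
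\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem~\ref{thm:local} over each $Y_I$ to $\gamma=\omega+u\widehat W$. Each copy of $\omega$ raises the degree in $\Omega^\bullet(Y_I)$. Each copy of $\widehat W$ either lowers the arity of the resulting cochain by two, or raises the degree of the resulting element of $\widehat\Omega$ by two. So all the sums, including the homotopies, are finite, and we may set $u=1$. For a fixed polyvector argument, the operations on chains vanish on all sufficiently long chains. They therefore extend to the product over chain lengths.

By Lemma~\ref{lem:graphs}, $U(\gamma)=\omega+\widehat W$. The twisted differentials are thus exactly those used to define $\R^\natural$. The element $U(\gamma)$ has no component of arity at least two, so the twisted cup and cap products are the usual ones.

By equivariance and Theorem~\ref{thm:local}(2), the maps and homotopies do not depend on the frames. They are natural in $\mathfrak m$, so they commute with restriction to faces. We obtain chain maps
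\[U_\gamma:\R^\natural\Lambda^\bullet T_X\to\R^\natural\cD(\OO),\qquad S_\gamma:\R^\natural\cC(\OO)\to\R^\natural\Omega_X^\bullet\]
between the complexes twisted by $W$. On cohomology they preserve cup products, brackets, cap products and Lie derivatives.

By Lemma~\ref{lem:graphs} and Theorem~\ref{thm:local}(3), these maps are $\HKR\circ\,\iota_{j(\Xi)}$ and $(j(\Xi)\wedge)\circ\HKR$. The matrix $\Xi$ is the Lie derivative along $\omega$ of the trivial connection on the formal disc. It therefore represents the class of the torsor of connections on $T_X$, which is $\At$ (compare \cite{CV}). Hence $j(\Xi)$ represents $\tau(j_X)$ in the dg algebra $\bigoplus_p\R^\natural\Omega^p_X$, whose differential does not involve $W$. The twisted complexes of polyvector fields and of forms are dg modules over this algebra. On cohomology we conclude that
\[U_\gamma\circ\tau=\tau\circ\HKR\circ\,\iota_{j_X},\qquad S_\gamma\circ\tau=\tau\circ(j_X\wedge)\circ\HKR.\]
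The class $j_X$ is invertible. Lemma~\ref{lem:taylor} and Proposition~\ref{prop:compare} now give every assertion except the one about $B$.

For that assertion, pass to normalized chains. This does not change homology, by Lemma~\ref{lem:tot}. The chain maps in \eqref{eq:zigzag} then commute with $B$, and $\HKR$ takes $B$ to $d$. Finally, $j_X$ is a polynomial in the Chern classes, so it is killed by $d:H^k(\Omega_X^k)\to H^k(\Omega_X^{k+1})$. By the Leibniz rule, $j_X\wedge$ commutes with $d$ on $\HOm(X,W)$.
\end{proof}

\begin{cor}
If the critical locus of $W$ has dimension at most one, then the uncorrected isomorphism \eqref{eq:LP} is an isomorphism of Gerstenhaber algebras. There is a Landau--Ginzburg model with two-dimensional proper critical locus for which it is not a ring homomorphism.
\end{cor}

\begin{proof}
The cohomology sheaves of $(\Lambda^\bullet T_X,[W,-])$ are supported on the critical locus. If this has dimension at most one, the hypercohomology filtration on $\HT(X,W)$ has $F^2=0$. Contraction with $j_X-1$ takes values in $F^2$. So $I^\bullet=\HKR$.

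Now let $Y$ be a projective K3 surface, let $X=Y\times\mathbb{A}^2$, and let $W=x_1x_2$. Then $\HT(X,W)$ is the ring $\bigoplus H^q(Y,\Lambda^pT_Y)$, and $j_X-1$ is a nonzero multiple of $c_2(Y)\neq0$. Let $\alpha$ generate $H^0(Y,\Lambda^2T_Y)$. Then $\iota_{j_X}\alpha=\alpha+\beta$, where $\beta$ generates $H^2(Y,\OO_Y)$. Since $\alpha^2=0$, Theorem~\ref{thm:main} gives $\HKR(\alpha+\beta)^2=0$. On the other hand, $(\alpha+\beta)^2=2\alpha\beta\neq0$.
\end{proof}

\begin{cor}
Let $\Omega$ be a nowhere vanishing $n$-form on $X$. Then cap product with $I_\bullet^{-1}[\Omega]$ is an isomorphism
\[\HH^\bullet(\MF(X,W))\to\HH_{n-\bullet}(\MF(X,W)).\]
Transporting $B$ along it gives a Batalin--Vilkovisky operator on Hochschild cohomology, and $I^\bullet$ identifies this operator with the divergence with respect to $\Omega$.
\end{cor}

\begin{proof}
The map $\alpha\mapsto\iota_\alpha\Omega$ is an isomorphism of the twisted complexes, and it takes the divergence to $d$. Now apply Theorem~\ref{thm:main}.
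\end{proof}

\section{Formality}

Let $\Ger$ be the operad of Gerstenhaber algebras, $\Ger_\infty$ its minimal resolution, and $\Br$ the braces operad. As in \cite{DTT}, fix a quasi-isomorphism $\Ger_\infty\to\Br$ whose $L_\infty$ part is the Gerstenhaber bracket. Through this map, Hochschild cochain complexes become $\Ger_\infty$-algebras. In this section we prove the following refinement of \eqref{eq:LP}.

\begin{thm}\label{thm:formal}
The Hochschild cochain complex of $\MF(X,W)$ is connected to $\R(\Lambda^\bullet T_X,[W,-])$ by a chain of quasi-isomorphisms of $\ZZ/2\ZZ$-graded $\Ger_\infty$-algebras. In particular, the dg Lie algebra of Hochschild cochains of $\MF(X,W)$ is equivalent to that of twisted polyvector fields.
\end{thm}

We use two known results. The first is the statement without a potential.

\begin{thm}[\cite{DTT}]\label{thm:DTT}
On a smooth variety, the $\ZZ$-graded sheaves of polyvector fields and of polydifferential operators are connected by a chain of quasi-isomorphisms of sheaves of $\Ger_\infty$-algebras. This chain induces the identity on $\mathcal H^0=\OO_X$.
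\end{thm}

The second concerns twisting. Brackets have degree $-1$, so Maurer--Cartan elements have degree two.

\begin{thm}[\cite{DW}]\label{thm:DW}
To each dg operad $\cP$ under the shifted $L_\infty$ operad there is associated a dg operad $\Tw\cP$ and a natural map $\varepsilon:\Tw\cP\to\cP$, with the following properties.
\begin{enumerate}
\item Let $V$ be a complete filtered $\cP$-algebra, and let $\alpha$ be a Maurer--Cartan element of positive filtration. Then the twisted complex $V^\alpha$ is a $\Tw\cP$-algebra, naturally in $\cP$ and in $(V,\alpha)$.
\item The functor $\Tw$ preserves quasi-isomorphisms.
\item For $\cP=\Ger$ or $\Br$, the map $\varepsilon$ is a quasi-isomorphism and has a section. Restriction along this section gives $V^\alpha$ its usual twisted $\cP$-algebra structure.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:formal}]
Let $V_1$ and $V_2$ be the Thom--Whitney complexes of the two $\ZZ$-graded sheaves in Theorem~\ref{thm:DTT}. Both lie in nonnegative degrees. Take derived global sections in that theorem and choose a cofibrant replacement. This gives a $\Ger_\infty$-algebra $V$ with strict quasi-isomorphisms $f_i:V\to V_i$. They induce the same identification $H^0(V)\cong\Gamma(X,\OO_X)$.

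Let $u$ have degree two. We construct a Maurer--Cartan element
\[\alpha=\sum_{k\geq1}\alpha_ku^k\in V[[u]],\qquad\alpha_k\in V^{2-2k}.\]
Let $\alpha_1$ be a cocycle representing $W$. For $k\geq2$, the obstruction to choosing $\alpha_k$ lies in $H^{3-2k}(V)$, which is zero. Since $V_i$ vanishes in negative degrees, we have $f_i(\alpha)=uW$ exactly. For the same reason, $V_i[[u]]=V_i[u]$ as graded spaces.

Theorem~\ref{thm:DW}(1) now gives $\CC[u]$-linear maps of $\Tw\Ger_\infty$-algebras
\[V_1[u]^{uW}\longleftarrow V[[u]]^\alpha\longrightarrow V_2[u]^{uW}.\]
They are quasi-isomorphisms modulo $u$, and hence quasi-isomorphisms by completeness.

The structures on the two ends factor through $\Tw\Ger$ and $\Tw\Br$. In characteristic zero, restriction along a quasi-isomorphism of operads is an equivalence of homotopy categories of algebras \cite{Hin}. So restriction along the section in Theorem~\ref{thm:DW}(3) is inverse to $\varepsilon^*$. Each end is therefore quasi-isomorphic to $\varepsilon^*$ of the usual twisted Gerstenhaber or brace algebra. By (2), (3) and the naturality of $\varepsilon$, the map $\Tw\Ger_\infty\to\Ger_\infty$ is also a quasi-isomorphism. It follows that the two usual twisted algebras are quasi-isomorphic as $\Ger_\infty$-algebras over $\CC[u]$.

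Twisting by the $0$-cochain $uW$ adds $u[W,-]$ to the differential and changes no other operation. Inverting $u$ gives a quasi-isomorphism between the $\ZZ/2\ZZ$-graded algebras $\R(\Lambda^\bullet T_X,[W,-])$ and $\R\cD(\OO)$. Proposition~\ref{prop:compare} completes the proof.
\end{proof}

\begin{rem}
This proof does not use section 3. We do not assert that the equivalence constructed here induces the particular map $I^\bullet$ on cohomology.
\end{rem}

\section{Singular total spaces}

Now let $X$ be any separated scheme of finite type over $\CC$, and let $W:X\to\mathbb{A}^1$ be flat. We assume that $X\setminus W^{-1}(0)$ has a finite stratification by smooth locally closed subvarieties, on each of which the restriction of $W$ has no critical point. This replaces the assumption on critical values. By generic smoothness, it always holds after deleting finitely many nonzero fibers.

We write $\MF(X,W)$ for the dg quotient that enhances the absolute derived category of matrix factorizations with \emph{coherent} components \cite{EP}. For smooth $X$ this is the category used above.

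Let $\LL_X$ be the cotangent complex. Represent it by a flat complex in nonpositive degrees, in which $dW$ is represented by a global cocycle. Let $E$ be an injective resolution of $\OO_X$, and put
\[V(X)=\Hom_{\OO_X}\bigl(\Sym(\LL_X[1]),E\bigr)=\bigoplus_{p\geq0}\mathbb{R}\!\Hom(\Lambda^p\LL_X,\OO_X)[-p].\]
This complex lies in nonnegative degrees. Write $\partial$ for its differential. Multiplication by $dW$ induces an operator $\iota_{dW}$ of degree $-1$ that anticommutes with $\partial$. By Lemma~\ref{lem:tot}, the cohomology of $(\Tot V(X),\partial+\iota_{dW})$ does not depend on the chosen models.

\begin{thm}\label{thm:singular}
There is an isomorphism of $\ZZ/2\ZZ$-graded vector spaces
\[\HH^\bullet(\MF(X,W))\cong H^\bullet\bigl(\Tot V(X),\ \partial+\iota_{dW}\bigr).\]
\end{thm}

For smooth $X$ this is \eqref{eq:LP}. The categorical input is the following result. The \emph{coderived category} in it is defined like the absolute derived category, except that the acyclic objects are also closed under direct sums.

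\begin{thm}[{\cite[Appendix B.2]{EP}}]\label{thm:EP}
Under the assumptions above, $\HH^\bullet(\MF(X,W))$ is isomorphic to the graded endomorphism space of $\Delta$ in the coderived category of curved sheaves on $X\times X$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
Put $Y=X\times X$, and let $\delta:X\to Y$ be the diagonal. Call a complex $(N,\partial)$ of $\OO_Y$-modules \emph{mixed} if it has an operator $h$ of degree $-1$ with
\[h^2=0,\qquad \partial h+h\partial=\widetilde W.\]
Mixed complexes are the dg modules over the Koszul algebra $\Lambda$ of $\widetilde W$. The Hom complex between two of them has two anticommuting differentials, induced by $\partial$ and by $h$.

Take $E$ to have quasi-coherent terms. Both $\Delta$ and $\delta_*E$ are mixed, with $h=0$. Choose a quasi-isomorphism of mixed complexes $\delta_*E\to N$, where $N$ consists of injective quasi-coherent sheaves in nonnegative degrees. To construct it, embed a mixed complex in a complex $N'$ of injectives, and hence in the mixed complex $\sHom(\Lambda,N')$. Then repeat with the cokernel and totalize.

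The cone of $\Delta\to N$ is acyclic for $\partial$ and bounded below. Its canonical truncations $\tau_{\leq k}$ are mixed subcomplexes, and their successive quotients are contractible as curved sheaves. The cone is the union of these truncations, so it vanishes in the coderived category. The curved sheaf $(\bigoplus N^i,\partial+h)$ has injective components, and $\Delta$ is coherent. Theorem~\ref{thm:EP} therefore gives
\[\HH^\bullet(\MF(X,W))\cong H^\bullet\bigl(\Tot\Hom(\Delta,N)\bigr).\]

Next let $\mathcal B$ be the sheafified bar complex, with terms
\[\mathcal B^{-q}=\delta_*\bigl(\delta^{-1}\OO_Y\otimes_\CC\OO_X^{\otimes q}\bigr).\]
Its stalk at $\delta(x)$ is a localization of the bar resolution of $\OO_{X,x}$, so $\mathcal B$ is a flat resolution of $\Delta$. It is mixed, with
\[h(a_0\otimes\cdots\otimes a_{q+1})=\sum_{i=0}^q(-1)^i\,a_0\otimes\cdots\otimes a_i\otimes W\otimes a_{i+1}\otimes\cdots\otimes a_{q+1},\]
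and the augmentation $\mathcal B\to\Delta$ is a map of mixed complexes. We obtain maps
\[\Hom(\Delta,N)\longrightarrow\Hom(\mathcal B,N)\longleftarrow\Hom(\mathcal B,\delta_*E)=\Hom_{\OO_X}(\delta^*\mathcal B,E)\]
that commute with both differentials.

Both maps are quasi-isomorphisms for $\partial$. For the first, recall that injective quasi-coherent sheaves on a noetherian scheme are injective among all $\OO$-modules. For the second, flatness gives
\[\Ext^k(\mathcal B^{-q},\delta_*E^i)=\Ext^k(\delta^*\mathcal B^{-q},E^i)=0\qquad\text{for }k>0.\]
By Lemma~\ref{lem:tot}, both maps induce quasi-isomorphisms on $\Tot$.

It remains to identify $\delta^*\mathcal B$. It is the sheafified Hochschild chain complex of $\OO_X$, which is a commutative dg algebra under the shuffle product. The operator $h$ is shuffle multiplication by $1\otimes W$.

For a commutative $\CC$-algebra $R$, let $C^{(1)}\subset C_\bullet(R)$ be the image of the first Eulerian idempotent. The Hodge decomposition says that the shuffle product gives a natural isomorphism $\Sym_R(C^{(1)})\cong C_\bullet(R)$. It also says that $C^{(1)}$ is a flat complex naturally quasi-isomorphic to $\LL_R[1]$. See \cite[\S3.5 and \S4.5]{Lod}, and \cite{BF} for the global decomposition without a potential.

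The chain $1\otimes W$ lies in $C^{(1)}$. It represents $dW$, by naturality for the map $\CC[t]\to R$ that sends $t$ to $W$. Sheafifying, we identify $(\delta^*\mathcal B,h)$ with $(\Sym(\LL_X[1]),dW\wedge)$. This proves the theorem.
\end{proof}

\begin{rem}
The cotangent complex cannot be replaced by the ordinary tangent sheaf. Take $X=\Spec\CC[x,y,z]/(x^2)$ and $W=yz$. Theorem~\ref{thm:singular} gives $\bigoplus_i\HH^i(\CC[x]/(x^2))$, which is infinite-dimensional. The complex $(\Lambda^\bullet T_X,[W,-])$ has finite-dimensional cohomology.
\end{rem}

\end{document}
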